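\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Remas}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\bar\gamma}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Polynomial lifespan in the low Mach number limit]{Polynomial lifespan in the low Mach number limit for the isentropic Euler system with axisymmetric initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

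\begin{abstract}
We study the lifespan $T_\eps$ of the solutions of the isentropic Euler system when the Mach number $\eps$ is small and the initial data are ill-prepared, axisymmetric and without swirl. For families bounded in $H^s$, $s>\frac52$, Hmidi proved that $T_\eps\gtrsim\log\log\log\frac1\eps$. We obtain $T_\eps\gtrsim\log\frac1\eps$ under the same assumptions, and $T_\eps\geq\eps^{-\alpha}$ for some $\alpha>0$ when the initial vorticity divided by the distance to the axis is bounded, in particular when $s>\frac72$. An example with $T_\eps\le\eps^{-1}$ shows that a power of $\eps$ is the right scale for such families. The method also gives a polynomial lifespan for general plane flows. It rests on an estimate of the acoustic waves which involves the $L^2\cap L^\infty$ norm of the vorticity, but not the Lipschitz norm of the velocity. In the last part we treat all the bounded axisymmetric families of the critical space $B_{2,1}^{5/2}$, with no uniform summability of their high frequencies.
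\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the time during which a weakly compressible ideal fluid stays smooth. The fluid fills $\RR^d$, with $d=3$ or $d=2$. Its velocity $v_\eps$ and the rescaled fluctuation $c_\eps$ of its sound speed solve
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_tv_\eps+v_\eps\cdot\nabla v_\eps+\gb c_\eps\nabla c_\eps+\frac1\eps\nabla c_\eps=0\\[0.5ex]
\partial_tc_\eps+v_\eps\cdot\nabla c_\eps+\gb c_\eps\dv v_\eps+\frac1\eps\dv v_\eps=0\\[0.5ex]
(v_\eps,c_\eps)_{|t=0}=(v_{0,\eps},c_{0,\eps}).
\end{array}\right.
\end{equation}
Here $\gb>0$ is fixed and $\eps\in]0,1]$ is the Mach number. We write $T_\eps$ for the lifespan of the solution, $\Omega_\eps=\curl v_\eps$ for its vorticity, $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=\mathrm{Id}-\QQ$. When $\eps$ goes to zero, $\PP v_\eps$ is expected to approach a solution of the incompressible Euler system
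\begin{equation}\label{IE}
\partial_t\bar v+\PP(\bar v\cdot\nabla\bar v)=0,\qquad \dv\bar v=0,\qquad \bar v_{|t=0}=v_0.
\end{equation}
This was justified by Klainerman and Majda \cite{KM} for well-prepared data. Ukai \cite{Uk} used the dispersion of sound to treat ill-prepared data, which are merely bounded in a Sobolev space. We work in the second setting.

Solutions of \eqref{E} can break down in finite time \cite{Si85}. Long lifespans are known when the vorticity is zero or small \cite{Si91,Si97,MS,HY}, and for rotationally invariant plane flows \cite{Al}. For a general vorticity of size one, the available results are confined to the situations where \eqref{IE} is globally well-posed, and they are much weaker. In the plane one has $T_\eps\gtrsim\log\log\frac1\eps$ for data bounded in $H^s$, $s>2$; see \cite{DH,HS}. In space, \eqref{IE} is globally well-posed for axisymmetric flows without swirl \cite{UY,SY,AHK}. By this we mean that in cylindrical coordinates
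$$
v=v^r(r,z)e_r+v^z(r,z)e_z,\qquad c=c(r,z).
$$
For such data, bounded in $H^s$ with $s>\frac52$, Hmidi \cite[Theorem 1]{H} proved that
$$
T_\eps\gtrsim\log\log\log\tfrac1\eps.
$$
To our knowledge these two bounds have not been improved. They are obtained by comparing a power of $\eps$, gained from the Strichartz estimates, with the $H^s$ norm of the solution. That norm is only bounded by a double or a triple exponential of time. Polynomial bounds on the axisymmetric vorticity are now available \cite{LJ,EY}, but the double exponential remains. In the related problem of a small initial swirl they lead to a power of $\log\log\frac1\eps$; see \cite{LXY}.

Our purpose is to show that the size of the $H^s$ norm does not govern the lifespan. The main result is the following.

\begin{thm}\label{thm1}
Let $d=3$, $s>\frac52$, and let $(v_{0,\eps},c_{0,\eps})_{0<\eps\le1}$ be a family of axisymmetric initial data without swirl, bounded in $H^s$. There exist $\alpha,\beta>0$, depending only on $s$, and $\tau_0,C_0>0$ such that the following holds for all small $\eps$.
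\begin{enumerate}
\item The solution $(v_\eps,c_\eps)\in C([0,T_\eps[;H^s)$ of \eqref{E} satisfies
$$T_\eps>\tilde T_\eps:=\tau_0\log\tfrac1\eps.$$
\item If moreover $\sup_\eps\|\Omega_{0,\eps}/r\|_{L^\infty}<\infty$, which is automatic when $s>\frac72$, then
$$T_\eps>\tilde T_\eps:=\eps^{-\alpha}.$$
\end{enumerate}
In both cases
\begin{equation}\label{ac}
\|(\QQ v_\eps,c_\eps)\|_{L^1_{\tilde T_\eps}W^{1,\infty}}\le C_0\eps^\beta,\qquad
\|(\QQ v_\eps,c_\eps)\|_{L^\infty_{\tilde T_\eps}W^{1,\infty}}\le C_0.
\end{equation}
If $\PP v_{0,\eps}$ converges to $v_0$ in $L^2$, then $\PP v_\eps$ converges in $L^\infty_{loc}(\RR_+;L^2)$ to the solution of \eqref{IE}.
\end{thm}

The symmetry is used only to bound the vorticity. The same proof therefore applies to all plane flows.

\begin{thm}\label{thm2}
Let $d=2$, $s>2$, and let $(v_{0,\eps},c_{0,\eps})_{0<\eps\le1}$ be bounded in $H^s$. There exist $\alpha,\beta>0$, depending only on $s$, such that $T_\eps>\tilde T_\eps:=\eps^{-\alpha}$ and \eqref{ac} holds for all small $\eps$.
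\end{thm}

Nothing better than a power of $\eps$ is true in these classes.

\begin{thm}\label{thm3}
There is a family of smooth, compactly supported and irrotational initial data, axisymmetric without swirl if $d=3$ and bounded in every $H^s$, such that for small $\eps$
$$
T_\eps\le\eps^{-1}\quad\hbox{if } d=3,\qquad T_\eps\le\eps^{-1/3}\quad\hbox{if } d=2.
$$
\end{thm}

\begin{Remas}
\begin{enumerate}
\item In Theorem \ref{thm1} the exponent $\alpha$ is an absolute constant as soon as $s\ge\frac{11}4$. It is small, and we do not determine its optimal value. The data of Theorem \ref{thm3} depend on $\eps$, so that theorem says nothing about a fixed initial datum.
\item The three lower bounds come from one statement, Theorem \ref{thm5}, which needs no symmetry: the solution persists as long as the time and $\|\Omega_\eps\|_{L^2\cap L^\infty}$ stay below a fixed negative power of $\eps$. The logarithm in Theorem \ref{thm1}(1) is due to the exponential bound on the vorticity for unbounded $\Omega_{0,\eps}/r$. We do not know whether it can be replaced by a power.
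\end{enumerate}
\end{Remas}

Let us describe the proof. As in \cite{DH,H}, we combine the Strichartz estimates with the transport structure of the vorticity. The difference lies in the high frequencies of the acoustic part, which we control without differentiating the vorticity. There are three steps.

First, we differentiate the system three times along the flow, with $\eps(\partial_t+v_\eps\cdot\nabla)$. On a sound wave this operator acts like a space derivative, whereas it costs no regularity on the vortical part. Energies built on material derivatives have been used for free boundary problems; see for instance Lindblad and Luo \cite{LL}. We measure the third derivatives in a space of negative order.

Second, the energy identity for these derivatives contains terms $\int\partial_iu^j\psi^i\psi^j\,dx$, where $u=\PP v_\eps$ and $\psi$ is an acoustic field. They are not small, and they would produce an exponential growth. We show that each of them is, up to an error carrying a factor $\eps$, the time derivative of the acoustic momentum tested against $u$. They can thus be removed by modifying the energy, in the spirit of \cite{Sh,HITW}. This cancellation is the main point of the paper.

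Third, the remaining errors still contain $\nabla u$, for which we have no useful bound in $L^\infty$. By Yudovich's argument \cite{Yu} they give a growth rate of order $\eps\log\lambda$ at frequency $\lambda$. As in the theory of log-Lipschitz coefficients \cite{BC94,CL}, this amounts to a loss of derivatives. Thanks to the factor $\eps$, the loss stays negligible for a polynomial time.

The second part of the paper deals with the critical space $B_{2,1}^{5/2}$. Hmidi \cite[Theorems 2 and 3]{H} proved that $T_\eps\to\infty$ under the assumption
$$
\sum_{j\ge-1}2^{\frac52j}\sup_{0<\eps\le1}\|\Delta_j(v_{0,\eps},c_{0,\eps})\|_{L^2}<\infty,
$$
at a rate which depends on the tail of this series. We remove this assumption and obtain a rate which depends only on the norm of the data.

\begin{thm}\label{thm4}
Let $d=3$ and let $(v_{0,\eps},c_{0,\eps})_{0<\eps\le1}$ be a family of axisymmetric initial data without swirl, bounded in $B_{2,1}^{5/2}$. There exists $\tau_0>0$ such that for all small $\eps$
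$$
T_\eps>\tilde T_\eps:=\tau_0\log\log\log\tfrac1\eps,\qquad
\|(\dv v_\eps,\nabla c_\eps)\|_{L^1_{\tilde T_\eps}L^\infty}\le\eps^{1/8}.
$$
\end{thm}

Here we keep the vorticity estimate of \cite{H}. The new ingredient is a Strichartz estimate without loss of derivatives.

Section \ref{s2} collects the functional tools. Section \ref{s3} contains the equations of the material derivatives, Section \ref{s4} the Strichartz estimates, and Section \ref{s5} the modified energy. The vorticity of axisymmetric flows is bounded in Section \ref{s6}. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Section \ref{s7}, and Theorem \ref{thm4} in Section \ref{s8}. Three elementary lemmas are proved in the Appendix.

\section{The functional tool box}\label{s2}

\emph{Notations.} From now on we drop the index $\eps$ from the solution.

$\bullet$ The constant $C$ depends only on $d,s,\gb$, and $f\lesssim g$ means $f\le Cg$. The constant $C_0$ and the smallness threshold on $\eps$ may also depend on the bounds assumed on the data.

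$\bullet$ The matrix $\nabla v$ has entries $(\nabla v)_{ij}=\partial_jv^i$, and repeated indices are summed. We set $\Rz=\nabla^2\Delta^{-1}$ and $|\mathrm D|=\sqrt{-\Delta}$. The scalar product of $L^2$ is $\langle\cdot,\cdot\rangle$.

$\bullet$ A function is called smooth if it belongs to every $H^k$.

$\bullet$ The operators $\Delta_j$, $j\ge-1$, are the usual dyadic blocks. For $K\ge1$, $S_K$ is the multiplier $\chi(\mathrm D/K)$, where $\chi\in C_c^\infty$ is radial, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$.

Given $s>1+\frac d2$, we fix
\begin{gather*}
\delta=\min\Big\{\frac18,\frac12\Big(s-1-\frac d2\Big)\Big\},\qquad p=\frac d{1-\delta},\qquad
\sigma_0=2-\frac d2-2\delta,\qquad\sigma_1=\sigma_0+\frac\delta2,\\
\frac1\ell=\frac{d-1}2\Big(\frac12-\frac1p\Big),\qquad\beta=\frac{\delta}{12\ell}.
\end{gather*}
Then $d<p\le4$, $\frac14\le\sigma_0<\sigma_1\le1-\frac32\delta$ and $3-\sigma_0\le s$. The Sobolev embeddings give $L^{p/2}\hookrightarrow H^{-\sigma_0}$, $H^{1-\sigma_0}\hookrightarrow L^p$ and $W^{1,p}\hookrightarrow L^\infty$.

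\subsection{Classical estimates}
The following facts can be found in \cite{BCD}; for \eqref{en} see also \cite[Proposition 1]{H}, and for \eqref{str} see \cite{GV}.

Let $\mathcal X$ be $H^s$ with $s>1+\frac d2$, or $B^{1+d/2}_{2,1}$. For data in $\mathcal X$, system \eqref{E} has a unique maximal solution in $C([0,T_\eps[;\mathcal X)$. If $T_\eps$ is finite, then $\|\nabla(v,c)\|_{L^1_{T_\eps}L^\infty}=\infty$. Uniformly in $\eps$,
\begin{equation}\label{en}
\|(v,c)(t)\|_{L^2}\le\|(v,c)(0)\|_{L^2}e^{C\|\dv v\|_{L^1_tL^\infty}},\qquad
\|(v,c)(t)\|_{\mathcal X}\le C\|(v,c)(0)\|_{\mathcal X}e^{C\|\nabla(v,c)\|_{L^1_tL^\infty}}.
\end{equation}
For $2\le q<\infty$, the Calder\'on--Zygmund inequalities hold with a constant linear in $q$:
\begin{equation}\label{cz}
\|\Rz f\|_{L^q}\le Cq\|f\|_{L^q},\qquad\|\nabla\PP v\|_{L^q}\le Cq\|\curl v\|_{L^q}.
\end{equation}
For $s>1+\frac d2$ we have the logarithmic inequality
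\begin{equation}\label{bkm}
\|\nabla\PP v\|_{L^\infty}\lesssim\big(1+\|\curl v\|_{L^2\cap L^\infty}\big)\log(e+\|v\|_{H^s}).
\end{equation}
Finally, let $2<q<\infty$, $\frac1k=\frac{d-1}2(\frac12-\frac1q)$ and $\mu=\frac{d+1}2(\frac12-\frac1q)$. If $\partial_t\Gamma-\frac i\eps|\mathrm D|\Gamma=H$ on an interval $I$ and $t_0\in I$, then
\begin{equation}\label{str}
\|\Gamma\|_{L^k(I;L^q)}\le C_q\,\eps^{1/k}\big(\|\Gamma(t_0)\|_{\dot H^\mu}+\|H\|_{L^1(I;\dot H^\mu)}\big).
\end{equation}

\subsection{Sobolev norms with a parameter}
For $\lambda\ge e$ and $\sigma\in[\sigma_0,\sigma_1]$ we set $\Lambda=\lambda^2-\Delta$ and
$$
\|f\|_{H^{\pm1}_\lambda}=\|\Lambda^{\pm\frac12}f\|_{L^2},\qquad
\|f\|_{\BB^{-\sigma}}=\sup_{\lambda\ge e}\lambda^{1-\sigma}\|f\|_{H^{-1}_\lambda},\qquad
\|h\|_*=\sup_{p\le q<\infty}\frac{\|h\|_{L^q}}q.
$$
The space $\BB^{-\sigma}$ is the Besov space $B^{-\sigma}_{2,\infty}$, but this norm will allow us to work by integration by parts. The operators $\PP,\QQ,\Rz$ are bounded on $H^{\pm1}_\lambda$ and on $\BB^{-\sigma}$. Moreover $\|(\lambda f,\nabla f)\|_{H^{-1}_\lambda}=\|f\|_{L^2}$.

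\begin{lem}\label{L1}
The following estimates hold uniformly in $\lambda\ge e$, $K\ge1$ and $\sigma\in[\sigma_0,\sigma_1]$.
\begin{enumerate}
\item $\|f\|_{\BB^{-\sigma}}\lesssim\|f\|_{H^{-\sigma_0}}\lesssim\min\{\|f\|_{L^{p/2}},\|f\|_{L^2}\}$.
\item $\|(1-S_K)f\|_{L^p}\lesssim K^{-\delta/2}\|\nabla f\|_{\BB^{-\sigma}}$.
\item $\|hf\|_{H^{-1}_\lambda}\lesssim\|h\|_{L^p}\|f\|_{L^2}$ and $\|hf\|_{H^{\pm1}_\lambda}\lesssim\|h\|_{W^{1,p}}\|f\|_{H^{\pm1}_\lambda}$. In particular $\|hf\|_{\BB^{-\sigma}}\lesssim\|h\|_{W^{1,p}}\|f\|_{\BB^{-\sigma}}$.
\item If $\psi=\lambda\Lambda^{-1}f$ or $\psi=\nabla\Lambda^{-1}f$, then $\|h\psi\|_{L^2}\lesssim\lambda^{\sigma-1}\log\lambda\;\|h\|_*\|f\|_{\BB^{-\sigma}}$.
\end{enumerate}
\end{lem}

\subsection{Commutators and integral identities}

\begin{lem}\label{L2}
For smooth functions $c,f$ and smooth vector fields $v,\psi$ we have
\begin{gather}
\|[\Lambda,v\cdot\nabla]f\|_{H^{-1}_\lambda}\lesssim\big\||\nabla v|\,|\nabla f|\big\|_{L^2}+\|\nabla\dv v\|_{L^p}\|\nabla f\|_{L^2},\label{c1}\\
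\|[\Lambda,c]f\|_{H^{-1}_\lambda}\lesssim\|c\|_{W^{2,p}}\|f\|_{L^2},\label{c2}\\
v\cdot\nabla\QQ\psi=\nabla(v\cdot\QQ\psi)-(\nabla v)^T\QQ\psi,\qquad
\QQ(v\cdot\nabla\PP\psi)=\QQ\big((\nabla v-\dv v)\PP\psi\big),\label{c3}\\
\|[v\cdot\nabla,\QQ]\psi\|_{L^2}\lesssim\big\||\nabla v|\,(|\PP\psi|+|\QQ\psi|)\big\|_{L^2}.\label{c4}
\end{gather}
\end{lem}

\begin{lem}\label{L3}
Let $v$ and $\psi$ be smooth vector fields with $\curl\psi=0$. Then
\begin{equation}\label{i1}
\int(v\cdot\psi)\dv\psi\,dx=-\int\partial_iv^j\psi^i\psi^j\,dx+\frac12\int|\psi|^2\dv v\,dx.
\end{equation}
If $u$ is smooth and divergence free, and if $\nabla^2\varphi$ is smooth, then
\begin{equation}\label{i2}
\int\partial_iu^j\,\partial_{ij}\varphi\,\Delta\varphi\,dx=\int\partial_iu^j\,\partial_{ik}\varphi\,\partial_{jk}\varphi\,dx.
\end{equation}
\end{lem}

\section{Material derivatives}\label{s3}

In Sections \ref{s3}--\ref{s5}, $(v,c)$ is a smooth solution of \eqref{E} on $[0,T]$, and no symmetry is assumed. We put
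$$
u=\PP v,\quad w=\QQ v,\quad\Theta=\dv v,\quad b=1+\eps\gb c,\quad a=\frac b\eps,\quad D_t=\partial_t+v\cdot\nabla,\quad\DD=\eps D_t.
$$
The system reads $D_tv=-a\nabla c$ and $D_tc=-a\Theta$. It follows that $D_tb=-\gb b\Theta$.

\subsection{Algebraic identities}
We define
$$
V_k=\DD^kv,\qquad A_k=\nabla V_k,\qquad\Theta_k=\DD^{k-1}\Theta,\qquad\pi_k=-\DD^k\big(c+\tfrac12\eps\gb c^2\big).
$$
In particular $A_0=\nabla v$ and $V_1=-b\nabla c$. Our main unknowns are
\begin{equation}\label{YZ}
Y=b\big(\Theta_3-6\gb\eps\Theta\Theta_2+4\gb^2\eps^2\Theta^3\big),\qquad Z=\QQ V_3.
\end{equation}

\begin{lem}\label{L4}
The following identities hold:
\begin{gather}
\begin{aligned}
\Theta_2&=\tr A_1-\eps\tr A_0^2,\\
\Theta_3&=\tr A_2-3\eps\tr(A_0A_1)+2\eps^2\tr A_0^3,\\
\Theta_4&=\tr A_3-4\eps\tr(A_0A_2)-3\eps\tr A_1^2+12\eps^2\tr(A_0^2A_1)-6\eps^3\tr A_0^4;
\end{aligned}\label{a1}\\[0.5ex]
\pi_1=b^2\Theta,\qquad\pi_2=b^2(\Theta_2-2\gb\eps\Theta^2),\qquad\pi_3=bY;\label{a2}\\[0.5ex]
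\begin{aligned}
\nabla\pi_1&=V_2+\eps A_0^TV_1,\\
\nabla\pi_2&=V_3+\eps(2A_0^TV_2+A_1^TV_1),\\
\nabla\pi_3&=V_4+\eps(3A_0^TV_3+3A_1^TV_2+A_2^TV_1).
\end{aligned}\label{a3}
\end{gather}
\end{lem}

\begin{proof}
The commutation rule $\DD\nabla f=\nabla\DD f-\eps A_0^T\nabla f$ gives $\DD A_k=A_{k+1}-\eps A_kA_0$. Starting from $\Theta=\tr A_0$, we obtain \eqref{a1}. The identities \eqref{a2} follow from $\DD c=-b\Theta$ and $\DD b^2=-2\gb\eps b^2\Theta$. The operator $\mathcal L=\DD+\eps A_0^T$ satisfies
$$
\mathcal L\nabla f=\nabla\DD f,\qquad\mathcal L(A_k^T\psi)=A_{k+1}^T\psi+A_k^T\DD\psi.
$$
Applying it three times to $\nabla\pi_0=V_1$ gives \eqref{a3}.
\end{proof}

\subsection{The bootstrap assumptions}
We shall follow the quantities
$$
M(t)=\|\Omega(t)\|_{L^2}+\|\Omega(t)\|_{L^\infty},\qquad
\Ac(t)=\|(w,c)(t)\|_{W^{2,p}},\qquad
X(t)=\|(Y,Z)(t)\|_{\BB^{-\sigma(t)}},
$$
where
$$
\sigma(t)=\sigma_0+\eps^{1/2}t.
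$$
They are continuous in time. For $X$, this holds because $\lambda^{1-\sigma(t)}\|(Y,Z)(t)\|_{H^{-1}_\lambda}$ is continuous in $(t,\lambda)$ and tends to zero as $\lambda\to\infty$, uniformly in $t$.

If the data are bounded in $H^s$, then
\begin{equation}\label{init}
\|(v,c)(0)\|_{L^2}+M(0)+\Ac(0)+X(0)\le C_0.
\end{equation}
Only $X(0)$ needs a comment. Let $m=2-\sigma_0$, so that $\frac d2<m\le s-1$. Multiplication by an element of $H^m$ is bounded on $H^{m'}$ for $|m'|\le m$. At time zero, Lemma \ref{L4} shows successively that $(A_0,V_1,\pi_1)$ is bounded in $H^m$, that $(V_2,\Theta_2,\pi_2)$ is bounded in $H^{m-1}$, and that $(V_3,\Theta_3,Y)$ is bounded in $H^{m-2}=H^{-\sigma_0}$. We conclude by Lemma \ref{L1}(1).

Let $R=\eps^{-\kappa}$. Until the end of Section \ref{s5} we assume that
\begin{equation}\label{H}\tag{H}
T\le R,\qquad M(t)\le R,\qquad\|(v,c)(t)\|_{L^2}+\Ac(t)+X(t)\le R\qquad\hbox{for all }t\in[0,T].
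\end{equation}
We write
$$
f\preceq g\qquad\hbox{if}\qquad f\le CR^Ng\quad\hbox{for some absolute integer }N.
$$
Finitely many such integers occur below, and they do not depend on $\kappa$. If $N_0$ is the largest one, we take $\kappa=\beta/(2N_0+2)$. Hence \emph{a quantity which is $\preceq\eps^\beta$ is as small as we wish for small $\eps$}. For instance, $\sigma(t)\in[\sigma_0,\sigma_1]$ on $[0,T]$. We shall write $\sigma$ for $\sigma(t)$.

By \eqref{cz} and the Sobolev inequalities,
\begin{equation}\label{b1}
\|\nabla(w,c)\|_{L^\infty}\lesssim\Ac,\qquad
\|\nabla u\|_*+\|\nabla v\|_*+\|(u,v,c)\|_{L^2\cap L^\infty}\preceq1,\qquad
\|b^{\pm1}-1\|_{W^{1,p}}\preceq\eps.
\end{equation}
In particular $\frac12\le b\le2$. Since $a\nabla c$ and $A_0^Tv$ are gradients,
\begin{equation}\label{lamb}
\partial_tu=-\PP\big((A_0-A_0^T)v\big).
\end{equation}
As $|A_0-A_0^T|\lesssim|\Omega|$, a single use of \eqref{cz} gives $\|\partial_tu\|_{L^q}\lesssim qM\|v\|_{L^\infty}$. Therefore
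\begin{equation}\label{b2}
\|D_tu\|_*\preceq1.
\end{equation}

The next lemma compares material derivatives with space derivatives.

\begin{lem}\label{L5}
Let $m=2$ or $m=1+\frac p2$. Under \eqref{H} we have
\begin{gather}
\|V_1\|_{W^{1,p}}+\|V_2\|_{L^p}\preceq\Ac,\qquad\|V_2-\Delta w\|_{L^p}+\|\pi_2+\Delta c\|_{L^p}\preceq\eps,\label{e1}\\
\|V_3-Z\|_{L^m}+\|\nabla\pi_2-Z\|_{L^m}+\|bA_2-\Rz Y\|_{L^m}\preceq\eps,\label{e2}\\
\|(A_2,\nabla\pi_2)\|_{\BB^{-\sigma}}\lesssim1+X.\label{e3}
\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{L4},
$$
V_1=-b\nabla c,\qquad V_2=\nabla(b^2\Theta)-\eps A_0^TV_1,\qquad
\pi_2=-b^2\big(\dv(b\nabla c)+\eps\tr A_0^2+2\gb\eps\Theta^2\big).
$$
Since $\nabla\Theta=\Delta w$, the bounds \eqref{b1} give \eqref{e1}.

The functions $A_1$ and $V_2$ are $\preceq1$ in $L^p$. The functions $A_0$, $V_1$ and $\nabla c$ are $\preceq1$ in $L^q$ for each fixed $q\in[p,\infty[$. As $\frac p2\le m<p$, H\"older's inequality shows that
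$$
\Xi:=(|A_1|+|V_2|)(|A_0|+|V_1|+|\nabla c|)+|A_0|^3\qquad\hbox{satisfies}\qquad\|\Xi\|_{L^m}\preceq1.
$$
By \eqref{a3},
$$
V_3-Z=-\eps\PP(2A_0^TV_2+A_1^TV_1),\qquad\nabla\pi_2-Z=\eps\QQ(2A_0^TV_2+A_1^TV_1),
$$
which bounds the first two terms of \eqref{e2}. By \eqref{a3} again, $\curl V_2=-\eps\nabla V_1^j\wedge\nabla v^j$. Together with \eqref{YZ} and \eqref{a1}, this yields
$$
|\curl(bV_2)|+|\dv(bV_2)-Y|+|\nabla(bV_2)-bA_2|\lesssim\eps\,\Xi.
$$
We now write $\nabla(bV_2)=\Rz\dv(bV_2)+\nabla\PP(bV_2)$ and apply \eqref{cz}. This proves \eqref{e2}. Finally, \eqref{e3} follows from \eqref{e2} with $m=2$, from \eqref{b1}, and from Lemma \ref{L1}(1) and (3).
\end{proof}

\subsection{The system satisfied by the third derivatives}

\begin{prop}\label{P1}
Under \eqref{H} we have
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_tY+v\cdot\nabla Y-a\dv Z=-4\tr(\nabla u\,\Rz Y)+F\\[0.5ex]
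\partial_tZ+\nabla(v\cdot Z)-\nabla(aY)=-2\QQ\big((\nabla u)^TZ\big)+G,
\end{array}\right.
\end{equation}
with $\|(F,G)\|_{\BB^{-\sigma}}\preceq\Ac+\eps$.
\end{prop}

\begin{proof}
Differentiating \eqref{YZ}, we find
$$
D_tY=-\gb\Theta Y+a\Theta_4-6\gb b(\Theta\Theta_3+\Theta_2^2)+12\gb^2\eps b\Theta^2\Theta_2.
$$
We insert \eqref{a1}, use $\tr A_3=\dv Z$, and express $b\Theta_3$ by means of \eqref{YZ}. This gives
$$
D_tY=a\dv Z-4b\tr(A_0A_2)-7\gb\Theta Y+F_1,\qquad|F_1|\lesssim|A_1|^2+\eps^2|A_0|^4.
$$
The first equation of \eqref{sys} thus holds with
$$
F=F_1-7\gb\Theta Y-4\tr(\nabla w\,\Rz Y)-4\tr\big(A_0(bA_2-\Rz Y)\big).
$$
The first term is $\preceq\Ac+\eps$ in $L^{p/2}$ by \eqref{e1}. The next two are $\preceq\Ac$ in $\BB^{-\sigma}$ by Lemma \ref{L1}(3). The last one is $\preceq\eps$ in $L^2$, by \eqref{e2} with $m=1+\frac p2$ and \eqref{b1}. Lemma \ref{L1}(1) gives the bound on $F$.

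The last identity of \eqref{a3} reads
$$
D_tV_3=\nabla(aY)-3A_0^TV_3-3A_1^TV_2-A_2^TV_1.
$$
We split $V_3=Z+\PP V_3$, apply $\QQ$ and use \eqref{c3}. We obtain the second equation of \eqref{sys} with
$$
G=-\QQ\Big(2(\nabla w)^TZ+A_2^TV_1+3A_1^TV_2+(3A_0^T+A_0-\Theta)\PP V_3\Big).
$$
Inside the brackets, the first two terms are $\preceq\Ac$ in $\BB^{-\sigma}$, by Lemma \ref{L1}(3), \eqref{e1} and \eqref{e3}. The third is $\preceq\Ac$ in $L^{p/2}$. The fourth is $\preceq\eps$ in $L^2$ by \eqref{e2}.
\end{proof}

\section{Strichartz estimates}\label{s4}

As in \cite{H}, we diagonalize the acoustic operator. The function $\Gamma=c+i|\mathrm D|^{-1}\Theta$ solves
\begin{equation}\label{wave}
\partial_t\Gamma-\frac i\eps|\mathrm D|\Gamma=H:=-(v\cdot\nabla c+\gb c\Theta)-i|\mathrm D|^{-1}\dv(v\cdot\nabla v+\gb c\nabla c),
\end{equation}
and we have $c=\operatorname{Re}\Gamma$ and $w=-\nabla|\mathrm D|^{-1}\operatorname{Im}\Gamma$. We use the dispersion for the low frequencies and the bound on $X$ for the high ones.

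\begin{prop}\label{P2}
Under \eqref{H} we have
$$
\Ac(t)\lesssim1+\|(v,c)(t)\|_{L^2}+X(t)\quad\hbox{on }[0,T],\qquad\int_0^T\Ac(t)\,dt\preceq\eps^{2\beta}.
$$
\end{prop}

\begin{proof}
For $K\ge1$, Bernstein's inequality and elliptic regularity give
$$
\Ac\lesssim K^2\|S_K(w,c)\|_{L^p}+\|(1-S_K)(\Delta w,\Delta c)\|_{L^p}.
$$
By \eqref{e1} we may replace $(\Delta w,\Delta c)$ by $(V_2,-\pi_2)$, up to an error $\preceq\eps$. Lemma \ref{L1}(2) and \eqref{e3} then yield
\begin{equation}\label{split}
\Ac\lesssim K^2\|S_K(w,c)\|_{L^p}+K^{-\delta/2}(1+X)+\eps R^N.
\end{equation}
The choice $K=1$ proves the first estimate.

By \eqref{b1} we have $\|H\|_{L^2}\lesssim\|(v,c)\|_{L^2\cap L^\infty}\|\nabla(v,c)\|_{L^p}\preceq1$. We apply \eqref{str} to $S_K\Gamma$ with $q=p$, so that $k=\ell$ and $\mu\le\frac12$. Since $T\le R$, we get
$$
\|S_K(w,c)\|_{L^1_TL^p}\preceq K^{1/2}\eps^{1/\ell}.
$$
Integrating \eqref{split} gives $\int_0^T\Ac\,dt\preceq K^{5/2}\eps^{1/\ell}+K^{-\delta/2}+\eps$. It remains to take $K=\eps^{-1/(3\ell)}$.
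\end{proof}

\section{Energy estimates}\label{s5}

The following proposition is the core of the paper.

\begin{prop}\label{P3}
Under \eqref{H} and for small $\eps$, we have $X(t)^2\le4X(0)^2+1$ on $[0,T]$.
\end{prop}

\begin{proof}
We fix $\lambda\ge e$; all the constants below are independent of $\lambda$. We set
$$
f=\Lambda^{-1}Y,\qquad g=\Lambda^{-1}Z,\qquad E=\tfrac12\|(Y,Z)\|^2_{H^{-1}_\lambda}=\tfrac12\|(f,g)\|^2_{H^1_\lambda},\qquad\eta=\lambda^{\sigma(t)-1}.
$$
The field $g$ is a gradient, so that $\Delta g=\nabla\dv g$. We call \emph{admissible} a function whose components are fixed linear combinations of those of $\lambda f$, $\lambda g$, $\nabla f$, $\nabla g$ and $\lambda\Rz f$. By \eqref{H}, \eqref{b1}, \eqref{b2} and Lemma \ref{L1}(4), every admissible $\psi$ satisfies
\begin{equation}\label{adm}
\|\psi\|_{L^2}\lesssim E^{1/2}\preceq\eta,\qquad
\big\|(|\nabla u|+|\nabla v|+|D_tu|)\,|\psi|\big\|_{L^2}\preceq\eta\log\lambda.
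\end{equation}
For a vector field $\psi$ we put
$$
\Sigma(\psi)=\int\partial_iu^j\,\psi^i\psi^j\,dx.
$$
Since $\dv u=0$, the terms of \eqref{sys} which contain $\nabla u$ can be written as
\begin{equation}\label{divform}
\begin{aligned}
\tr(\nabla u\,\Rz Y)&=\lambda^2\tr(\nabla u\,\Rz f)-\partial_j(\partial_iu^j\,\partial_if),\\
\big((\nabla u)^TZ\big)^i&=\lambda^2\partial_iu^j\,g^j-\partial_j(\partial_iu^j\dv g).
\end{aligned}
\end{equation}

\medskip
\emph{Step 1: the derivative of $E$.} We have $E'=\langle\partial_tY,f\rangle+\langle\partial_tZ,g\rangle$. In this step, $\equiv$ denotes equality up to a term whose modulus is $\preceq(\Ac+\eps)\eta^2$. We examine the terms of \eqref{sys} one by one.

By Proposition \ref{P1}, $\langle F,f\rangle+\langle G,g\rangle\equiv0$. By \eqref{c2}, the singular terms give
$$
\langle a\dv Z,f\rangle+\langle\nabla(aY),g\rangle=-\gb\langle[\Lambda,c]\dv g,f\rangle\equiv0.
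$$
For the transport terms we use \eqref{i1}, Lemma \ref{L1}(3) and $\|\nabla w\|_{L^\infty}\lesssim\Ac$:
\begin{align*}
-\langle v\cdot\nabla Y,f\rangle&=\langle\Theta f,\Lambda f\rangle-\frac{\lambda^2}2\int\Theta f^2dx-\int(v\cdot\nabla f)\Delta f\,dx\equiv\Sigma(\nabla f),\\
-\langle\nabla(v\cdot Z),g\rangle&=\lambda^2\int(v\cdot g)\dv g\,dx+\frac12\int\Theta(\dv g)^2dx\equiv-\Sigma(\lambda g).
\end{align*}
For the last two terms we use \eqref{divform}, and then \eqref{i2} with $\nabla^2\varphi=\Rz f$ and with $\nabla^2\varphi=\nabla g$. Let $(e_k)$ be the canonical basis, so that the columns of $\Rz f$ are the fields $\QQ(fe_k)$. We find
\begin{align*}
\langle\tr(\nabla u\,\Rz Y),f\rangle&=\sum_k\Sigma\big(\lambda\QQ(fe_k)\big)+\Sigma(\nabla f),\\
\langle\QQ((\nabla u)^TZ),g\rangle&=\Sigma(\lambda g)+\sum_k\Sigma(\partial_kg).
\end{align*}
Altogether,
\begin{equation}\label{dE}
E'\equiv-3\Sigma(\lambda g)-3\Sigma(\nabla f)-2\sum_k\Sigma(\partial_kg)-4\sum_k\Sigma\big(\lambda\QQ(fe_k)\big).
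\end{equation}

\medskip
\emph{Step 2: four acoustic pairs.} We say that $(\phi,\psi)$ is an \emph{acoustic pair} if the function $\phi$ and the vector field $\psi$ are admissible, if $\curl\psi=0$, and if
$$
\phi_1:=D_t\phi-a\dv\psi\quad\hbox{and}\quad\psi_1:=D_t\psi-a\nabla\phi\qquad\hbox{satisfy}\qquad\|(\phi_1,\psi_1)\|_{L^2}\preceq\eta\log\lambda.
$$
We claim that the following are acoustic pairs:
\begin{equation}\label{pairs}
(\lambda f,\lambda g),\qquad(\dv g,\nabla f),\qquad(\partial_kf,\partial_kg),\qquad\big(\lambda g^k,\lambda\QQ(fe_k)\big).
\end{equation}
Let $f_1=D_tf-a\dv g$ and $g_1=D_tg-a\nabla f$. From \eqref{sys} and \eqref{c3},
\begin{align*}
\Lambda f_1&=-4\tr(\nabla u\,\Rz Y)+F+[\Lambda,v\cdot\nabla]f-\gb[\Lambda,c]\dv g,\\
\Lambda g_1&=-(1+2\QQ)\big((\nabla u)^TZ\big)-(\nabla w)^TZ+\gb Y\nabla c+G+[\Lambda,v\cdot\nabla]g-\gb[\Lambda,c]\nabla f.
\end{align*}
We estimate the right-hand sides in $H^{-1}_\lambda$. The first term of each line is $\preceq\eta\log\lambda$ by \eqref{divform} and \eqref{adm}. So are the commutators, by \eqref{c1}, \eqref{c2} and \eqref{adm}. The other terms are $\preceq\eta$ by Proposition \ref{P1} and Lemma \ref{L1}(3). Hence
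\begin{equation}\label{f1}
\|(f_1,g_1)\|_{H^1_\lambda}\preceq\eta\log\lambda.
\end{equation}
This settles the first pair. The equations of the second and third pairs are obtained by differentiating once those of $(f,g)$. Their right-hand sides consist of first derivatives of $(f_1,g_1)$ and of terms bounded by $C(|\nabla v|+|\nabla c|)|\nabla(f,g)|$. They are controlled by \eqref{f1} and \eqref{adm}.

For the fourth pair, note that $\dv\QQ(fe_k)=\partial_kf$ and $\nabla g^k=\QQ(e_k\dv g)$. Thus
\begin{align*}
D_tg^k-a\dv\QQ(fe_k)&=g_1^k,\\
D_t\QQ(fe_k)-a\nabla g^k&=\QQ(f_1e_k)+[v\cdot\nabla,\QQ](fe_k)-\gb[c\,\partial_j,\QQ](g^je_k).
\end{align*}
We multiply by $\lambda$ and apply \eqref{c4} to the vector fields $v$ and $ce_j$. The fields $\lambda\PP(fe_k)$ and $\lambda\QQ(fe_k)$ are admissible, and $\|\nabla c\|_{L^\infty}\preceq1$. The claim follows from \eqref{f1} and \eqref{adm}.

\medskip
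\emph{Step 3: the modified energy.} To an acoustic pair we associate
$$
J(\phi,\psi)=\int\frac1a\,\phi\;u\cdot\psi\,dx.
$$
Since $0<a^{-1}\le2\eps$, we have $|J|\preceq\eps E$. We use $\frac d{dt}\int h\,dx=\int(D_t+\Theta)h\,dx$ and $D_ta^{-1}=\gb\Theta a^{-1}$ to obtain
\begin{align*}
J'={}&\int(u\cdot\psi)\dv\psi\,dx+\int\phi\;u\cdot\nabla\phi\,dx\\
&+\int\frac1a\Big(\phi_1\,u\cdot\psi+\phi\,u\cdot\psi_1+\phi\,D_tu\cdot\psi+(1+\gb)\Theta\,\phi\,u\cdot\psi\Big)dx.
\end{align*}
The first integral equals $-\Sigma(\psi)$ by \eqref{i1}, and the second one vanishes. In the third one, each term contains at most one factor which costs $\log\lambda$. By \eqref{b1} and \eqref{adm},
\begin{equation}\label{dJ}
|J'+\Sigma(\psi)|\preceq\eps\,\eta^2\log\lambda.
\end{equation}
We now define
$$
\tilde E=E-3J(\lambda f,\lambda g)-3J(\dv g,\nabla f)-2\sum_kJ(\partial_kf,\partial_kg)-4\sum_kJ\big(\lambda g^k,\lambda\QQ(fe_k)\big).
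$$
For small $\eps$ we have $\frac12E\le\tilde E\le2E$. By \eqref{dE} and \eqref{dJ}, all the terms $\Sigma$ cancel in $\tilde E'$, and
\begin{equation}\label{dEt}
|\tilde E'(t)|\preceq\big(\Ac(t)+\eps\log\lambda\big)\lambda^{2\sigma(t)-2}.
\end{equation}

\medskip
\emph{Step 4: integration in time.} The function $\sigma$ increases at the rate $\eps^{1/2}$, so that
$$
\int_0^t\eps\log\lambda\;\lambda^{2\sigma(\tau)}d\tau\le\tfrac12\eps^{1/2}\lambda^{2\sigma(t)}.
$$
Integrating \eqref{dEt} and using Proposition \ref{P2}, we get
$$
\lambda^{2-2\sigma(t)}E(t)\le4\lambda^{2-2\sigma_0}E(0)+CR^N\big(\eps^{2\beta}+\eps^{1/2}\big).
$$
The last term is at most $\frac12$ for small $\eps$. The result follows by taking the supremum over $\lambda\ge e$.
\end{proof}

\section{Axisymmetric flows}\label{s6}

Here $d=3$. A couple $(v,c)$ is axisymmetric without swirl if and only if it is equivariant under all the orthogonal maps which fix the points of the vertical axis. This property is preserved by $\PP$, by $\QQ$ and by convolution with radial functions. By uniqueness, it is also preserved by \eqref{E}.

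The vorticity has the form $\Omega=\omega e_\theta$. With $\zeta=\omega/r$, one has (see \cite[Section 5.2]{H})
\begin{equation}\label{vort}
(D_t+\Theta)\zeta=0,\qquad(D_t+\Theta)\omega=\frac{v^r}r\,\omega=v^r\zeta.
\end{equation}
The identities $e_\theta\cdot\nabla\Omega=-\zeta e_r$ and $e_\theta\cdot\nabla w=(w^r/r)e_\theta$ give
\begin{equation}\label{geo}
|\zeta|\le|\nabla\Omega|,\qquad|w^r/r|\le|\nabla w|.
\end{equation}
In particular the initial value $\zeta_0$ is bounded in $L^2\cap L^p$, and also in $L^\infty$ if $s>\frac72$. Finally, we recall the inequality of Shirota and Yanagisawa \cite{SY}:
\begin{equation}\label{sy}
|u^r/r|\le C\,|\cdot|^{-2}\star|\zeta|.
\end{equation}

The first estimate below is essentially contained in \cite{H}. The second is a crude compressible version of the polynomial bounds of \cite{LJ,EY}, which is enough for our purpose.

\begin{prop}\label{P4}
Let $(v,c)$ be a smooth axisymmetric solution without swirl on $[0,T]$, with data bounded in $H^s$, and assume that $\int_0^T\Ac\,dt\le1$. Then $M(t)\le C_0e^{C_0t}$ on $[0,T]$. If $\zeta_0$ is also bounded in $L^\infty$, then $M(t)\le C_0(1+t)^{5/2}$.
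\end{prop}

\begin{proof}
We have $\|\Theta\|_{L^1_TL^\infty}\le C$. Hence $\|v(t)\|_{L^2}\le C_0$ by \eqref{en}, and $\|\zeta(t)\|_{L^q}\le C\|\zeta_0\|_{L^q}$ for $2\le q\le\infty$ by \eqref{vort}. Since $p>3$, the kernel in \eqref{sy} belongs to $L^{p'}+L^2$. With \eqref{geo}, we obtain $\|v^r/r\|_{L^\infty}\le C_0+C\Ac$. The first estimate follows from \eqref{vort} and Gronwall's lemma.

For the second one, Bernstein's inequality gives $\|u\|_{L^\infty}\lesssim K^{3/2}\|u\|_{L^2}+K^{-1}\|\Omega\|_{L^\infty}$ for $K\ge1$. Taking $K=(1+M)^{2/5}$, we find $\|v\|_{L^\infty}\le C_0(1+M)^{3/5}+C\Ac$. The equation $(D_t+\Theta)\omega=v^r\zeta$ then yields
$$
M(t)\le C_0+C_0\int_0^t\big(1+M(\tau)\big)^{3/5}d\tau,
$$
which implies the claim.
\end{proof}

\section{Sub-critical regularities}\label{s7}

\subsection{A continuation principle}
We first close the bootstrap of Sections \ref{s3}--\ref{s5}.

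\begin{thm}\label{thm5}
Let $d\in\{2,3\}$ and $s>1+\frac d2$. There exist $\beta>0$ and $\kappa\in]0,\beta/2]$, depending only on $d$ and $s$, with the following property. Let $(v,c)$ be a smooth solution of \eqref{E} on $[0,T]$, whose data lie in a fixed ball of $H^s$. Assume that $\eps$ is small and that
$$
T\le\eps^{-\kappa},\qquad\sup_{0\le t\le T}M(t)\le\eps^{-\kappa}.
$$
Then
$$
\sup_{0\le t\le T}\Ac(t)\le C_0,\qquad\int_0^T\Ac\,dt\le\eps^\beta,\qquad
\|\nabla(v,c)\|_{L^1_TL^\infty}\le C_0\exp(C\eps^{-2\kappa}).
$$
\end{thm}

\begin{proof}
By \eqref{init}, assumption \eqref{H} holds on some interval $[0,T']\subset[0,T]$. On any such interval, Proposition \ref{P2} gives $\int_0^{T'}\Ac\,dt\le\eps^\beta$. We then obtain successively $\|(v,c)\|_{L^2}\le C_0$ from \eqref{en}, $X\le C_0$ from Proposition \ref{P3}, and $\Ac\le C_0$ from Proposition \ref{P2}. The sum of these three bounds is less than $R/2$ for small $\eps$. By continuity, \eqref{H} holds on $[0,T]$, and the first two estimates follow.

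By \eqref{bkm} and \eqref{en},
$$
\|\nabla(v,c)(t)\|_{L^\infty}\le C\Ac(t)+CR\big(C_0+\|\nabla(v,c)\|_{L^1_tL^\infty}\big).
$$
Gronwall's lemma gives the third estimate.
\end{proof}

\subsection{Lower bound of $T_\eps$}\label{s72}
We prove Theorem \ref{thm2} and the statements of Theorem \ref{thm1} on the lifespan and on the acoustic part. We take $\alpha=\kappa/3$.

Assume first that the data are smooth. Let $T<T_\eps$ be such that $T\le\tilde T_\eps$ and $M\le\eps^{-\kappa}$ on $[0,T]$. Theorem \ref{thm5} gives $\int_0^T\Ac\,dt\le1$. We distinguish three cases.

$\bullet$ In Theorem \ref{thm1}(1), we choose $\tau_0=\kappa/(2C_0)$, where $C_0$ is the constant of Proposition \ref{P4}. Then $M\le C_0\eps^{-\kappa/2}$ on $[0,T]$.

$\bullet$ In Theorem \ref{thm1}(2), Proposition \ref{P4} gives $M\le C_0\eps^{-5\kappa/6}$ on $[0,T]$.

$\bullet$ In Theorem \ref{thm2}, the scalar vorticity solves $(D_t+\Theta)\Omega=0$, and so $M\le C_0$ on $[0,T]$.

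In each case $M\le\frac12\eps^{-\kappa}$ for small $\eps$. By continuity, the bound $M\le\eps^{-\kappa}$ holds on $[0,\tilde T_\eps]\cap[0,T_\eps[$. The last estimate of Theorem \ref{thm5} and the blow-up criterion imply that $T_\eps>\tilde T_\eps$. The first two estimates give \eqref{ac}.

For general data, we fix $\eps$ and convolve with a nonnegative radial mollifier $\rho_h$ supported in $\{|x|\le h\}$. This preserves the symmetry and the bound in $H^s$. It also preserves the additional assumption of Theorem \ref{thm1}(2), up to a constant. Indeed, suppose that $|\Omega_0|\le Lr$. Then $|\rho_h\star\Omega_0|\le2Lr$ for $r\ge h$. For $r\le h$ we have $|\nabla\rho_h\star\Omega_0|\le CL$, and we use \eqref{geo}.

The corresponding smooth solutions exist on $[0,\tilde T_\eps]$. By Theorem \ref{thm5} and \eqref{en}, they are bounded in $L^\infty_{\tilde T_\eps}H^s$ uniformly in $h$. The usual $L^2$ estimate for the difference of two solutions, followed by interpolation, shows that they converge in $C([0,\tilde T_\eps];H^{s'})$ for every $s'<s$. The limit is a Lipschitz solution, which coincides with the maximal one on their common interval. Hence $T_\eps>\tilde T_\eps$. The bounds on $\Ac$ and $M$ pass to the limit, because $H^{s'}\hookrightarrow W^{2,p}$ for $s'=1+\frac d2+\delta<s$.

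\subsection{Incompressible limit}
The convergence stated in Theorem \ref{thm1} is already in \cite{H}, and our bounds give it in a few lines. By \eqref{lamb},
$$
\partial_tu+\PP(u\cdot\nabla u)=-\PP\big((A_0-A_0^T)w\big).
$$
The norm of the right-hand side in $L^1_{\tilde T_\eps}L^2$ is at most $C\eps^{-\kappa}\int_0^{\tilde T_\eps}\Ac\,dt\le C\eps^{\beta/2}$. The limit $v_0$ belongs to $H^s$ and is axisymmetric without swirl. Thus \eqref{IE} has a global solution $\bar v\in C(\RR_+;H^s)$; see \cite{SY,AHK}. The $L^2$ estimate for $u-\bar v$ gives, for $t\le\tilde T_\eps$,
$$
\|u(t)-\bar v(t)\|_{L^2}\le\big(\|\PP v_{0,\eps}-v_0\|_{L^2}+C\eps^{\beta/2}\big)e^{\|\nabla\bar v\|_{L^1_tL^\infty}}.
$$
The proof of Theorem \ref{thm1} is complete.\qed

\subsection{Upper bound of $T_\eps$}
We prove Theorem \ref{thm3}. The idea is to cut off a plane wave outside the domain of dependence of its first singularity, as in Lindblad's counterexamples \cite{Li}. The resulting data have the shape of Knapp's example for the Strichartz estimates.

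We write $x=(x',x_d)$. Let $\Phi\in C_c^\infty(]-1,1[)$ satisfy $\min\Phi''=\Phi''(\xi_0)=-1$, and set
$$
L=\|\Phi'\|_{L^\infty},\qquad\nu=\eps^{\frac{d-1}{5-d}},\qquad t_*=\frac1{(1+\gb)\nu}.
$$
The couple $(\phi e_d,\phi)$, with $\phi=\phi(t,x_d)$, solves \eqref{E} provided that
$$
\partial_t\phi+\big(\eps^{-1}+(1+\gb)\phi\big)\partial_d\phi=0.
$$
We take $\phi(0)=\nu\Phi'$. The solution of this Burgers equation is regular for $t<t_*$. Along the characteristic
$$
\xi(t)=\xi_0+\big(\eps^{-1}+(1+\gb)\nu\Phi'(\xi_0)\big)t,
$$
we have $\partial_d\phi=-\nu/(1-t/t_*)$.

The characteristic speeds of \eqref{E} at this plane wave are at most $\varsigma=\eps^{-1}+(1+\gb)\nu L$ in every direction. Consider the truncated cone
$$
\mathcal C=\big\{(t,x):\ 0\le t<t_*,\ |x-\xi(t_*)e_d|\le1+\varsigma(t_*-t)\big\}.
$$
For each $t$, the point $\xi(t)e_d$ lies in the interior of the section of $\mathcal C$. The base of $\mathcal C$ is a ball of radius $t_*/\eps+L+1$, whose center has height at least $t_*/\eps-L-1$. For small $\eps$, the points of the base with $|x_d|\le1$ therefore satisfy
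$$
|x'|^2\le(t_*/\eps+L+1)^2-(t_*/\eps-L-2)^2\le(4L+6)\,t_*/\eps=:\varrho^2.
$$
Let $\vartheta\in C_c^\infty(\RR^{d-1})$ be radial and equal to $1$ near the closed unit ball. We define
$$
v_{0,\eps}=\nabla\big(\nu\,\Phi(x_d)\,\vartheta(x'/\varrho)\big),\qquad c_{0,\eps}=\nu\,\Phi'(x_d)\,\vartheta(x'/\varrho).
$$
These data are irrotational, and they are axisymmetric without swirl if $d=3$. Since $\varrho\ge1$, their $H^s$ norm is at most
$$
C_s\,\nu\varrho^{\frac{d-1}2}\le C_s'\,\nu(\eps\nu)^{-\frac{d-1}4}=C_s'.
$$
They coincide with the plane wave on the base of $\mathcal C$.

Suppose that $T_\eps>t_*$. The difference between the solution and the plane wave solves a linear homogeneous symmetric hyperbolic system. We may evaluate its principal coefficients at the plane wave, and its coefficients of order zero are then bounded. By the local energy estimate, the difference vanishes in $\mathcal C$. The gradient of the solution is thus unbounded as $t\to t_*$, which is a contradiction. Hence $T_\eps\le t_*\le\nu^{-1}$.\qed

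\section{Critical regularities}\label{s8}

Let $d=3$. For a smooth solution we set
$$
W(T)=\int_0^T\big(\|v\|_{W^{1,\infty}}+\|\nabla c\|_{L^\infty}\big)dt,\qquad
B(T)=\|(\Theta,\nabla c)\|_{L^1_TB^0_{\infty,1}}.
$$
In this section $C_0$ depends only on $\gb$ and on the norm of the data in $B_{2,1}^{5/2}$.

\subsection{A Strichartz estimate without loss}
We apply \eqref{str} on time intervals whose length depends on the frequency, a device which goes back to Bahouri and Chemin \cite{BC99}.

\begin{prop}\label{P5}
We have $B(T)\le C_0\,\eps^{1/4}(1+T)e^{CW(T)}$.
\end{prop}

\begin{proof}
Let $\Gamma$ and $H$ be as in \eqref{wave}, and fix $j\ge-1$. Let $I$ be an interval of length at most $2^{-j}$, and let $t_I\in I$. We use the inequalities of H\"older and Bernstein, and then \eqref{str} with $q=k=4$ and $\mu=\frac12$:
\begin{align*}
\|\Delta_j(\Theta,\nabla c)\|_{L^1(I;L^\infty)}&\lesssim|I|^{\frac34}2^{\frac74j}\|\Delta_j\Gamma\|_{L^4(I;L^4)}\\
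&\lesssim\eps^{\frac14}2^{\frac32j}\Big(\|\Delta_j\Gamma(t_I)\|_{L^2}+\int_I\|\Delta_jH\|_{L^2}dt\Big).
\end{align*}
We divide $[0,T]$ into intervals of length $2^{-j}$, the first of which may be shorter. On the first one we take $t_I=0$. On the others we choose $t_I$ such that $\|\Delta_j\Gamma(t_I)\|_{L^2}\le2^j\int_I\|\Delta_j\Gamma\|_{L^2}dt$. Summing over $I$ and then over $j$, we get
$$
B(T)\lesssim\eps^{\frac14}\Big(\|\Gamma(0)\|_{B^{3/2}_{2,1}}+\int_0^T\big(\|\Gamma\|_{B^{5/2}_{2,1}}+\|H\|_{B^{3/2}_{2,1}}\big)dt\Big).
$$
Since $B^{3/2}_{2,1}$ is an algebra, $\|H\|_{B^{3/2}_{2,1}}\lesssim\|(v,c)\|^2_{B^{5/2}_{2,1}}$. We conclude by \eqref{en}.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
We borrow the following estimate from Hmidi \cite[Section 7.3]{H}: every smooth axisymmetric solution without swirl satisfies
\begin{equation}\label{hm}
W(T)\le C_0\exp\exp\Big\{C_0(1+T)\exp\big(Ce^{CW(T)}B(T)\big)\Big\}.
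\end{equation}
It is deduced there from the bound on the vorticity in $B^0_{\infty,1}$ given by \cite[Theorem 4]{H}. Its proof uses only the norm of the data in $B^{5/2}_{2,1}$; the additional decay of the high frequencies enters \cite{H} afterwards, in order to bound $B(T)$.

Consider smooth data. Let $T\le\tilde T_\eps$ be such that $T<T_\eps$ and $W(T)\le(\log\frac1\eps)^{1/2}$. By Proposition \ref{P5}, we have $e^{CW(T)}B(T)\le\eps^{1/8}$ for small $\eps$. Then \eqref{hm} gives
$$
W(T)\le C_0\exp\exp\big(2C_0(1+T)\big).
$$
If $\tau_0=1/(4C_0)$, the right-hand side is less than $\frac12(\log\frac1\eps)^{1/2}$ for small $\eps$. By continuity and the blow-up criterion, $T_\eps>\tilde T_\eps$ and $B(\tilde T_\eps)\le\eps^{1/8}$.

General data are treated by mollification, as in Section \ref{s72}. The approximate solutions are bounded in $L^\infty_{\tilde T_\eps}B^{5/2}_{2,1}$ and converge in $C([0,\tilde T_\eps];L^2)$. The bounds on $W$ and $B$ pass to the limit by Fatou's lemma.\qed

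\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L1}]
(1) It suffices to note that $\lambda^{1-\sigma}(\lambda^2+|\xi|^2)^{-1/2}\le(1+|\xi|^2)^{-\sigma_0/2}$ and to use the Sobolev embedding.

(2) Taking $\lambda=2^{j+3}$ in the definition of the norm, we get
\begin{equation}\label{blocks}
\|\Delta_jf\|_{L^2}\lesssim2^{j\sigma}\|f\|_{\BB^{-\sigma}}.
\end{equation}
By Bernstein's inequality,
$$
\|(1-S_K)f\|_{L^p}\lesssim\sum_{2^j\gtrsim K}2^{j(\frac d2-\frac dp-1+\sigma)}\|\nabla f\|_{\BB^{-\sigma}}.
$$
The exponent $\frac d2-\frac dp-1+\sigma$ is at most $-\frac\delta2$.

(3) Since $p>d$, we have $H^1\hookrightarrow L^{2p/(p-2)}$, and so $\|hf\|_{L^2}\lesssim\|h\|_{L^p}\|f\|_{H^1_\lambda}$. The first estimate is the dual of this one. Applied to $\nabla h$, the same inequality gives
$$
\|hf\|_{H^1_\lambda}\lesssim\big(\|h\|_{L^\infty}+\|\nabla h\|_{L^p}\big)\|f\|_{H^1_\lambda}.
$$
The estimate in $H^{-1}_\lambda$ follows by duality.

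(4) Let $q=\frac d\delta\log\lambda$. Then $q\ge p$, $\lambda^{d/q}=e^\delta$ and $\frac14\le\sigma+\frac dq\le1-\frac\delta2$. By \eqref{blocks} and Bernstein's inequality,
$$
\|\psi\|_{L^{2q/(q-2)}}\lesssim\sum_{j\ge-1}\frac{2^{j(\sigma+d/q)}}{\lambda+2^j}\|f\|_{\BB^{-\sigma}}\lesssim\lambda^{\sigma-1}\|f\|_{\BB^{-\sigma}}.
$$
We conclude by H\"older's inequality and $\|h\|_{L^q}\le q\|h\|_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
The estimates \eqref{c1} and \eqref{c2} follow from Lemma \ref{L1}(3) and from the identities
\begin{align*}
[\Lambda,v\cdot\nabla]f&=-\partial_i(\partial_iv^j\,\partial_jf)-\partial_j(\partial_iv^j\,\partial_if)+\nabla\dv v\cdot\nabla f,\\
[\Lambda,c]f&=-2\dv(f\nabla c)+f\Delta c.
\end{align*}
The first identity of \eqref{c3} holds because $\QQ\psi$ is curl free. For the second one, let $h=\PP\psi$. The field
$$
\partial_j(v^jh-h^jv)=v\cdot\nabla h+h\dv v-(\nabla v)h
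$$
is divergence free by antisymmetry, and so it is annihilated by $\QQ$. Finally, \eqref{c4} follows from \eqref{c3} and from
$$
[v\cdot\nabla,\QQ]\psi=\PP(v\cdot\nabla\QQ\psi)-\QQ(v\cdot\nabla\PP\psi).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
If $\curl\psi=0$, then $\partial_i(\psi^i\psi^j)=\psi^j\dv\psi+\frac12\partial_j|\psi|^2$. We multiply by $v^j$ and integrate by parts to get \eqref{i1}. Next,
$$
\partial_i\big(\partial_{ij}\varphi\,\Delta\varphi-\partial_{ik}\varphi\,\partial_{jk}\varphi\big)=\tfrac12\partial_j\big((\Delta\varphi)^2-|\nabla^2\varphi|^2\big).
$$
The right-hand side is a gradient, and is therefore orthogonal to $u$. This gives \eqref{i2}.
\end{proof}

\end{document}
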